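# Thermodynamic formalism for potentials with poles, and the phase diagram of the generalized Thue–Morse family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study potentials with finitely many logarithmic singularities or poles over the map $x\mapsto dx \bmod 1$, with no assumption on the recurrence of the singular points. Outside one explicit exceptional configuration, we prove that the pressure is real analytic on an interval, with unique equilibrium states, and is linear or infinite beyond it. The Birkhoff spectrum is its Legendre transform. This determines the spectra of $1/x$ and $|x-b|^{-a}$. For the Thue–Morse potentials $\log|2\sin\pi(x-b)|$, the pressure is analytic on all of $\mathbb R$ for almost every $b$, while a freezing phase transition occurs for a set of $b$ of full Hausdorff dimension. We also determine exactly when exponential large deviations hold, and find the local rate function.

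## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $|x-y|$, and let $Tx=dx$ for an integer $d\ge2$. Write
$$S_n\varphi=\sum_{j<n}\varphi\circ T^j,\qquad E(\alpha)=\{x: S_n\varphi(x)/n\to\alpha\}.$$
For Hölder $\varphi$, the pressure of $t\varphi$ is analytic in $t$, and $\dim_H E(\alpha)$ is given by its Legendre transform. We ask what remains true when $\varphi$ is unbounded.

### Previous results

Kim, Liao, Rams and Wang [KLRW] answered this for the Saint-Petersburg potential, which is constant on the elements of a countable Markov partition. For $1/x$ they treated superlinear growth of $S_n\varphi$, but not the spectrum. Later work has concentrated on $d=2$ and
$$\psi_b(x)=\log|2\sin\pi(x-b)|,$$
for which $\exp S_n\psi_b$ is the modulus of a generalized Thue–Morse polynomial.

* The Legendre formula for $\psi_b$ was proved by Baake, Gohlke, Kesseböhmer and Schindler [BGKS] for $b=0$, and by Fan, Schmeling and Shen [FSS] for $b\ne1/2$. It fails for $b=1/2$.
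* Gohlke, Kesseböhmer and Schindler [GKS] and Gohlke, Lamprinakis and Schmeling [GLS] showed that the natural definitions of the pressure $P_b(t)$ of $t\psi_b$ agree, and studied its dependence on $b$. By [FSS, GLS], the set of $b$ with $P_b=\infty$ on $(-\infty,0)$ is residual and has dimension zero.
* Nicol and Schindler [NS] proved that $P_b$ is differentiable at $t=0$ when $b$ is preperiodic and not periodic. They deduced exponential large deviation bounds for these countably many $b$, without a rate function. For periodic $b$ such bounds fail [NT].

When $e^{t\varphi}$ is Hölder, as for $\psi_b$ with $t>0$, classical transfer operator methods are available [He, FL]. The main difficulty is a weight that blows up at a recurrent point. For irrational $b$, I know of no earlier regularity result for $t\mapsto P_b(t)$ on $t\le 0$ beyond convexity.

### Setting

Let $\Sigma\subset\mathbb T$ be finite and nonempty, and put $\rho(x)=\operatorname{dist}(x,\Sigma)$. Following the terminology of [MS], call $\Sigma$ *exceptional* if $T^{-1}F\subset F\cup\Sigma$ for some finite nonempty set $F$. Counting points shows that $\{b\}$ is exceptional only when $(d,b)=(2,1/2)$. **We assume throughout that $\Sigma$ is not exceptional.**

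A function $\varphi:\mathbb T\setminus\Sigma\to\mathbb R$ is *admissible* if, for some $C$ and $\theta\in(0,1)$, it satisfies one of the following conditions for all $x\notin\Sigma$ and $|x-y|\le\rho(x)/2$:

* **(L)** $|\varphi(x)-\varphi(y)|\le C\,(|x-y|/\rho(x))^\theta$;
* **(P)** $\varphi$ is bounded above or below, and $|\varphi(x)-\varphi(y)|\le C\,(1+|\varphi(x)|)\,(|x-y|/\rho(x))^\theta$.

Condition (L) allows jumps and logarithmic singularities of both signs. Condition (P) allows poles of any order. If $\varphi$ is admissible, so are $|\varphi|$ and $t\varphi+f$ for Lipschitz $f$.

Let $\mathcal M_0$ be the set of invariant probability measures whose support misses $\Sigma$. Let $\mathcal M_*\supset\mathcal M_0$ consist of the invariant probability measures for which $\varphi$ and $\log\rho$ are integrable. Put
$$P(\varphi)=\sup_{\mu\in\mathcal M_0}\Big(h(\mu)+\int\varphi\,d\mu\Big),\qquad \gamma(\varphi)=\sup_{\mu\in\mathcal M_0}\int\varphi\,d\mu .$$
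Write $P(t)=P(t\varphi)$, $\alpha_+=\gamma(\varphi)$, $\alpha_-=-\gamma(-\varphi)$, and
$$t_+=\sup\{t\ge0:P(t)>\gamma(t\varphi)\},\qquad t_-=\inf\{t\le0:P(t)>\gamma(t\varphi)\}.$$

### New results

**Theorem A.** *Let $\varphi$ be admissible.*

1. *$P(0)=\log d$. If $\alpha_+=\infty$, then $t_+=0$ and $P=\infty$ on $(0,\infty)$. Otherwise $t_+>0$, and $P(t)=t\alpha_+$ for $t\ge t_+$. The symmetric statements hold for $t_-$.*
2. *$P$ is real analytic on $(t_-,t_+)$, and $P''>0$ there unless $\alpha_-=\alpha_+$.*
3. *$P(t)=\sup_{\mu\in\mathcal M_*}(h(\mu)+t\int\varphi\,d\mu)$. For $t\in(t_-,t_+)$, exactly one measure attains this supremum.*
4. *For $\alpha\in(\alpha_-,\alpha_+)$,*
$$\dim_H E(\alpha)=\frac1{\log d}\,\inf_{t\in\mathbb R}\big(P(t)-t\alpha\big).$$
*This function is real analytic and strictly concave on $P'((t_-,t_+))$, and affine on each of the at most two remaining intervals. For $\alpha\notin[\alpha_-,\alpha_+]$ the dimension is zero.*
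5. *If $\varphi\le a\log\rho+C$ for some $a>0$, then $t_+=\infty$.*

Thus the only possible phase transitions are blow-up at $t=0$ and freezing.

**Corollary B.** *Let $\varphi(x)=|x-b|^{-a}$ with $a>0$ and $(d,b)\ne(2,1/2)$, or let $d=2$ and $\varphi(x)=1/x$ on $(0,1)$. Put $\bar\alpha=\int\varphi\,dx\le\infty$. Then $\dim_HE(\alpha)$ is real analytic, strictly increasing and strictly concave on $(\alpha_-,\bar\alpha)$. It equals $1$ for every real $\alpha\ge\bar\alpha$.*

**Theorem C.** *Let $d=2$, $\varphi=\psi_b$ and $b\neq1/2$. Then $t_+=\infty$, $\alpha_-<\alpha_+$, and exactly one of the following holds.*

* **(I)** *$P_b$ is real analytic on $\mathbb R$, and the Birkhoff spectrum is real analytic on $(\alpha_-,\alpha_+)$.*
* **(II)** *$-\infty<t_-<0$. The pressure is linear on $(-\infty,t_-]$, and analytic and strictly convex on $(t_-,\infty)$.*
* **(III)** *$P_b=\infty$ on $(-\infty,0)$, and $P_b$ is analytic on $(0,\infty)$.*

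*Case (I) holds for Lebesgue almost every $b$. Case (II) holds on a set of Hausdorff dimension $1$.*

By [GKS, Theorem 2.6], the Riesz product $\prod_{n\ge0}(1-\cos2\pi(2^nx-b))$ has $L^q$-spectrum $P_b(2q)/\log2-2q$. Theorem C therefore also describes the phase transitions of these measures.

**Theorem D.** *Let $\varphi$ be admissible.*

1. *Suppose $\gamma(|\varphi|)<\infty$ and $\alpha_-<\alpha_+$. Then $\bar\alpha=\int\varphi\,dx$ is finite. For $\alpha>\bar\alpha$ close to $\bar\alpha$,*
$$\lim_{n\to\infty}\tfrac1n\log\operatorname{Leb}\{S_n\varphi\ge n\alpha\}=-\big(1-\dim_HE(\alpha)\big)\log d<0,$$
*and likewise for the lower tail. The rate function is analytic and strictly convex near $\bar\alpha$.*
2. *If $\varphi\in L^1(dx)$ and $\alpha_+=\infty$, this limit is $0$ for every $\alpha$.*

Hence, for $b\ne1/2$, the potential $\psi_b$ has exponential large deviations exactly when $b$ lies outside the zero-dimensional set (III).

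### Method

We induce the transfer operator on *randomized* good times. Randomization replaces the characteristic functions of an inducing scheme by Lipschitz cutoffs and preserves an exact renewal equation. The induced operator then acts on ordinary Hölder functions, whatever the orbits of the singular points do.

Good times go back to hyperbolic times [Al], and related times are used in [FSS]. The operator renewal equation follows [Sa], and the randomization resembles the regeneration scheme of [CFF]. Theorem A and case (II) are modelled on results for the geometric potential of rational and quadratic maps [MS, PR, CR]. Section 6 uses the binding argument of [BC].

Below, $\mathcal D_n$ is the partition into intervals $[kd^{-n},(k+1)d^{-n})$. Constants $C$ may change from line to line and never depend on $n$.

## 2. Good times

Let $0<\delta<1$. Call $n\geq 1$ a *$\delta$-good time* for $y$ if
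$$\rho(T^jy)\ge\delta d^{\,j-n}\qquad(0\le j<n).$$
Let $G_n^\delta$ be the set of such $y$, with $G_0^\delta=\mathbb T$. Let $B_n^\delta$ be the set of points with no $\delta$-good time in $[1,n-1]$. Good times concatenate: $G_m^\delta\cap T^{-m}G_n^\delta\subset G_{m+n}^\delta$.

Suppose $y\in G_n^\delta$ and $|y'-y|\le\eta d^{-n}$ with $\eta\le\delta/2$. Then $|T^jy'-T^jy|\le(\eta/\delta)\rho(T^jy)$ for $j<n$. Hence $y'\in G_n^{\delta/2}$ and
$$|S_n\varphi(y')-S_n\varphi(y)|\le C(\eta/\delta)^\theta\,(n+|S_n\varphi(y)|).\tag{1}$$
In case (P) we used $S_n|\varphi|\le|S_n\varphi|+Cn$. In case (L) we have $|\varphi|\le C(1+|\log\rho|)$. So in both cases
$$S_n(|\varphi|+|\log\rho|)\le C_\delta\,(n^2+|S_n\varphi|)\quad\text{on }G_n^\delta.\tag{2}$$

**Lemma 1.** *Let $K\geq1$ be an integer and $\delta\le d^{-K}$.*

*(a) For $y\in B_n^\delta$ there are integers $n=n_0>\dots>n_k\ge0$ with $n_k\le K$, such that $\ell_i=n_{i-1}-n_i>K$ and $\rho(T^{n_i}y)<d^{-\ell_i}$ for $1\le i\le k$.*

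*(b) Given $\varepsilon>0$, if $K$ is large then $B_n^\delta$ meets at most $d^Ke^{\varepsilon n}$ elements of $\mathcal D_n$. Moreover, the points with finitely many $\delta$-good times form a set of dimension at most $\varepsilon/\log d$.*

*Proof.* (a) If $n_{i-1}>K$, the time $m=n_{i-1}-K$ is not good. So some $j<m$ has $\rho(T^jy)<\delta d^{j-m}\le d^{j-n_{i-1}}$. Put $n_i=j$.

(b) Let $a_n$ be the number of intervals met, and let $n>K$. Given $\ell_1$, the last $\ell_1$ of the first $n$ digits of $y$ can be chosen in at most $3|\Sigma|$ ways, and $y\in B^\delta_{n-\ell_1}$. Thus
$$a_n\le3|\Sigma|\sum_{K<\ell\le n}a_{n-\ell}.$$
If $3|\Sigma|\sum_{\ell>K}e^{-\varepsilon\ell}\le1$, the bound follows by induction. By concatenation, a point with finitely many good times has an iterate in $\bigcap_nB_n^\delta$. This gives the dimension estimate. ∎

A *path* from $y$ to $z$ of length $m\ge1$ is an orbit segment with $T^my=z$. It has *clearance* $\kappa$ if $\rho(T^jy)\ge\kappa$ for $0\le j<m$.

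**Lemma 2.** *(a) For each $\eta>0$ there are $N$ and $\kappa>0$ such that, for every arc $J$ of length $\eta$ and every $z$, some path from $J$ to $z$ has length at most $N$ and clearance $\kappa$.*

*(b) There is $\delta_0>0$ with the following property. For all $\eta$ and $m_0$ there is $N$ such that, for every arc $J$ of length $\eta$ and every $z$, there are $m\in[m_0,N]$ and $y\in J\cap G_m^{\delta_0}$ with $T^my=z$.*

*Proof.* (a) Let $A$ consist of $z$ and all starting points of paths to $z$ with positive clearance. Then $T^{-1}A\subset A\cup\Sigma$, so $A$ is infinite. Any forward orbit meets $A$ in a finite set, because an orbit that visits $z$ infinitely often is finite. Hence some $w\in A$ lies on no forward orbit of a point of $\Sigma$. All iterated preimages of $w$ belong to $A$, and they are dense.

Fix finitely many open arcs such that every arc of length $\eta$ contains one of them. From each there is a path to $z$ with positive clearance. The same inverse branches work near $z$. Compactness gives uniform $N$ and $\kappa$.

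(b) Fix a periodic point $q$ whose orbit has distance $2\eta_0>0$ from $\Sigma$. By (a), there is a path to $z$ from some $w\in B(q,\eta_0)$, with bounded length and clearance $\kappa_0$ independent of $z$. Pull $w$ back along the orbit of $q$ for $k$ periods. We obtain $w_k$ with $|w_k-q|\le d^{-k}$, and a path from $w_k$ to $z$ with clearance $\delta_0=\min(\eta_0,\kappa_0)$.

By (a), there is also a path from the middle third of $J$ to $q$, with bounded length and clearance $\kappa=\kappa(\eta)$. Pull $w_k$ back along it. For large $k$, depending only on $\eta$ and $m_0$, the new initial segment starts in $J$ and has clearance $\kappa/2\ge\delta_0d^{-k}$. The whole path is as required. ∎

**Lemma 3.** *Let $X$ be compact, with $TX\subset X$ and $X\cap\Sigma=\emptyset$.*

*(a) There are $N,C$ such that for all $y\in X$, $z\in\mathbb T$ and $n\ge1$ there are $m\le N$ and $y'\in G^{\delta_0}_{n+m}$ with*
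$$T^{n+m}y'=z,\qquad |y'-y|\le d^{-n},\qquad |S_{n+m}\varphi(y')-S_n\varphi(y)|\le C.$$

*(b) $X$ lies in a compact set that misses $\Sigma$ and is the image, under base-$d$ coding, of a mixing subshift of finite type.*

*(c) Let $Y_n\subset X$ contain one point from each element of $\mathcal D_n$ that meets $X$. For every invariant probability measure $\mu$ on $X$,*
$$\log\sum_{y\in Y_n}e^{S_n\varphi(y)}\ge n\Big(h(\mu)+\int\varphi\,d\mu\Big)-C.$$

*Proof.* Choose $\eta>0$ with $\rho\ge2\eta$ on $X$. The function $\varphi$ is Hölder on every set $\{\rho\ge\kappa\}$ with $\kappa>0$.

(a) Apply Lemma 2(b) to the arc of length $\eta$ centred at $T^ny$, with $\delta_0d^{-m_0}\le\eta$. Pull the resulting point back along the orbit of $y$.

(b) First enlarge $X$ by two periodic orbits of coprime periods that miss $\Sigma$, and adjust $\eta$. Fix $k$ with $d^{-k}\le\eta$. Let $\omega,\omega'$ code points of $X$, and let $m\ge1$. Apply Lemma 2(a) inside the interval coded by $\omega_{m+1}\dots\omega_{m+k}$. This gives a sequence that begins with $\omega_1\dots\omega_{m+k}$, has $\omega'$ as a tail, and all of whose shifts code points with $\rho\ge\kappa'$. Here $\kappa'>0$ is independent of $m,\omega,\omega'$.

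Take $m$ with $d^{-m}<\kappa'$. Consider the overlap graph of the words of length $m$ whose closed intervals miss $\Sigma$. All words occurring in codings of $X$ lie in one strongly connected component. It contains cycles of coprime lengths, so it defines a mixing subshift.

(c) We have $nh(\mu)\le H_\mu(\mathcal D_n)$. Jensen's inequality gives
$$H_\mu(\mathcal D_n)+\int S_n\varphi\,d\mu\le\log\sum_{I\in\mathcal D_n}\sup_{I\cap X}e^{S_n\varphi}.\tag{3}$$
Finally, $S_n\varphi$ has uniformly bounded oscillation on the sets $I\cap X$. ∎

## 3. Pressure and the Birkhoff spectrum

Put $Z_n^\delta(\varphi)=\sum_{I\in\mathcal D_n}\sup_{I\cap G_n^\delta}e^{S_n\varphi}$, where empty terms are zero.

**Lemma 4.** *If $\gamma(\varphi)<\infty$, then for all $\delta,\varepsilon>0$ there is $C$ such that*
$$S_n\varphi\le n(\gamma(\varphi)+\varepsilon)+C\ \text{ on }G_n^\delta,\qquad Z_n^\delta(\varphi)\le Ce^{n(P(\varphi)+\varepsilon)}.$$

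*Proof.* It suffices to treat large $n$. Take a small $\eta\le\delta/8$ with $1/\eta\in\mathbb N$, and let $N,\kappa$ be as in Lemma 2(a). Partition $\mathbb T$ into arcs $J$ of length $\eta$. Partition it also into finitely many arcs $J'$ of length at most $\frac12\min(\eta,\kappa)$.

Let $Y\subset G_n^\delta\cap J'\cap T^{-n}J$ be nonempty and $d^{-n}$-separated. Choose $z\in J'$ and a path from $J$ to $z$ of length $m\le N$ and clearance $\kappa$. Let $V$ be the closed ball about $z$ of radius $\min(\eta,\kappa)$. Pull $V$ back along this path and then along the orbit of $y\in Y$. This defines inverse branches of $T^{n+m}$,
$$\xi_y:V\to B(y,2\eta d^{-n})\subset V,$$
with disjoint images. Their attractor is a full shift on $Y$ for $T^{n+m}$, and its $T$-orbit is compact and misses $\Sigma$.

Write $s_y=S_n\varphi(y)$. By (1), on $\xi_y(V)$ we have $S_{n+m}\varphi\ge s_y'-C$, where
$$s_y'=s_y-\varepsilon'(n+|s_y|)$$
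and $\varepsilon'\to0$ as $\eta\to0$. Use the fixed point of $\xi_y$, and then the Bernoulli measure with weights proportional to $e^{s_y'}$. We obtain
$$s_y'\le n\gamma(\varphi)+C,\qquad \sum_{y\in Y}e^{s_y'}\le Ce^{nP(\varphi)}.\tag{4}$$
The first inequality applies to every $y\in G_n^\delta$. For small $\eta$ it gives the first assertion.

Now fix $A$, independently of $\eta$, such that $S_n\varphi\le An$ on $G_n^\delta$ and $\log d-A\le P(\varphi)$. Choose a point realizing each nonzero term of $Z_n^\delta$ up to a factor $2$. Points with $s_y<-An$ contribute at most $2e^{nP(\varphi)}$. The others split into boundedly many sets $Y$ as above. By (4), each set contributes at most $Ce^{n(P(\varphi)+\varepsilon'(1+A))}$. ∎

**Lemma 5.** *If $\mu\in\mathcal M_*$, then $\int\varphi\,d\mu\le\gamma(\varphi)$ and $h(\mu)+\int\varphi\,d\mu\le P(\varphi)$.*

*Proof.* We may assume that $\mu$ is ergodic and $\gamma(\varphi)<\infty$. Since $\log\rho\in L^1(\mu)$, for small $\delta$ and all $n$,
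$$\mu(G_n^\delta)\ge1-\sum_{k\ge1}\mu\{\rho<\delta d^{-k}\}\ge\tfrac12 .$$
Apply the Birkhoff and Shannon–McMillan–Breiman theorems. For large $n$, at least $\frac14e^{n(h(\mu)-\varepsilon)}$ elements of $\mathcal D_n$ contain a point of $G_n^\delta$ with $S_n\varphi\ge n(\int\varphi\,d\mu-\varepsilon)$. Now use Lemma 4. ∎

**Proof of Theorem A(1).** Lemma 5, for the zero potential and Lebesgue measure, gives $P(0)=\log d$. We have $\gamma(t\varphi)\le P(t)\le\gamma(t\varphi)+\log d$, which settles the case $\alpha_+=\infty$.

If $\alpha_+<\infty$, then $P(t)-t\alpha_+$ is convex, nonnegative and bounded on $[0,\infty)$, hence nonincreasing. It is positive for small $t$, since $\mathcal M_0$ contains a measure of positive entropy. So it is positive exactly on $[0,t_+)$, and $t_+>0$. ∎

**Proof of the dimension formula in Theorem A(4).** Suppose $P(t)<\infty$. Let $x\in E(\alpha)$ have infinitely many $\delta$-good times. For infinitely many $n$, it lies in an element of $\mathcal D_n$ containing a point of $G_n^\delta$ with $tS_n\varphi\ge n(t\alpha-\varepsilon)$. By Lemma 4 there are at most $Ce^{n(P(t)-t\alpha+2\varepsilon)}$ such elements. Together with Lemma 1(b), this gives
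$$\log d\cdot\dim_HE(\alpha)\le\max\{0,\inf_t(P(t)-t\alpha)\}.$$
The infimum is $-\infty$ if $\alpha\notin[\alpha_-,\alpha_+]$.

For the lower bound, put $\mathcal H(\alpha)=\sup\{h(\mu):\mu\in\mathcal M_0,\ \int\varphi\,d\mu=\alpha\}$. This function is concave. If $-t$ is the slope of a supporting line at $\alpha\in(\alpha_-,\alpha_+)$, then $\mathcal H(\alpha)=P(t)-t\alpha$.

For a continuous potential on a mixing subshift of finite type with metric $d^{-n}$, the level set at $\alpha$ has dimension $\max\{h(\mu):\int\varphi\,d\mu=\alpha\}/\log d$ [FFW]. Base-$d$ coding preserves dimension and entropy. Lemma 3(b) therefore gives $\dim_HE(\alpha)\ge\mathcal H(\alpha)/\log d$. ∎

## 4. The renewal operator

Put $Q_n^\delta=G_n^\delta\cap B_n^{2\delta}$ and
$$\gamma_\infty(\varphi)=\limsup_{\delta\to0}\ \limsup_{n\to\infty}\ \frac1n\sup_{Q_n^\delta}S_n\varphi .$$
By Lemma 4, $\gamma_\infty(\varphi)\le\gamma(\varphi)$.

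**Proposition 6.** *Suppose $P$ is finite near $t_0$ and $\gamma_\infty(t_0\varphi)<P(t_0)$. Then $P$ is real analytic near $t_0$, and $P''(t_0)>0$ unless $\alpha_-=\alpha_+$. Moreover, $t_0\varphi$ has a unique equilibrium state in $\mathcal M_*$.*

*Proof.* Put $p_0=P(t_0)$. Choose $\varepsilon>0$ and then $\delta\le\delta_0/2$ so that $Q_n=Q_n^\delta$ meets at most $Ce^{\varepsilon n}$ elements of $\mathcal D_n$, and
$$t_0S_n\varphi\le n(p_0-3\varepsilon)+C\quad\text{on }Q_n.\tag{5}$$

*Step 1: randomized good times.* Let $\chi(u)=\min(1,\max(0,u-1))$ and $F_k(y)=\chi(d^k\rho(y)/\delta)$. Take independent uniform random variables $\omega_0,\omega_1,\dots$ in $(0,1)$. Call $n\ge1$ a *regeneration time* for $y$ if
$$\omega_j\le F_{n-j}(T^jy)\qquad(0\le j<n).$$
Let $u_n(y)$ be the probability of this event, with $u_0=1$. Let $r_n(y)$ be the probability that $n$ is the first regeneration time.

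Since $F_k$ increases with $k$, regeneration at time $m$ implies the conditions with $j<m$ for every later time. The remaining conditions involve independent variables. Hence
$$u_n=\sum_{m=1}^nr_m\cdot(u_{n-m}\circ T^m).\tag{6}$$
Also $1_{G_n^{2\delta}}\le u_n\le1_{G_n^\delta}$, so $r_n$ vanishes outside $Q_n$. Using the same variables $\omega_j$ for two points gives
$$|r_n(y)-r_n(y')|\le\sum_{j<n}\sum_{k=1}^{n-j}|F_k(T^jy)-F_k(T^jy')|\le\frac{2n}\delta\,d^n|y-y'|.\tag{7}$$

*Step 2: the operator.* Fix a real Lipschitz function $f$. For complex $(t,s,p)$ define
$$w_n=r_n\,e^{S_n(t\varphi+sf)-np},\qquad R_ng(x)=\sum_{T^ny=x}w_n(y)g(y),\qquad R=\sum_{n\ge1}R_n,$$
with $w_n=0$ where $r_n=0$. In a complex neighbourhood of $(t_0,0,p_0)$,
$$(n+|S_n\varphi|)^2\,\big|e^{S_n(t\varphi+sf)-np}\big|\le Ce^{-2\varepsilon n}\quad\text{on }Q_n.\tag{8}$$
For $t_0=0$ this follows from (5) and $|S_n\varphi|\le Cn$, which is Lemma 4 for $\pm\varphi$. For $t_0\ne0$, put $a=t_0S_n\varphi$ and let $|t-t_0|\le\tau|t_0|$. Then
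$$(n+|S_n\varphi|)^2|e^{tS_n\varphi}|\le C_\tau n^2e^{a+2\tau|a|}.$$
For small $\tau$ the exponent increases with $a$, so (5) gives (8).

Let $|x-x'|=\eta\le\delta/2$, and pair the $n$-th preimages of $x,x'$ so that $|y-y'|=\eta d^{-n}$. At most $Ce^{\varepsilon n}$ pairs have a nonzero weight. If both weights are nonzero, use (7), (8), and (1) based at the point where the exponential has larger modulus. If only one is nonzero, (7) and (8) suffice. We get
$$\sum_y|w_n(y)|\le Ce^{-\varepsilon n},\qquad\sum_y|w_n(y)-w_n(y')|\le Ce^{-\varepsilon n}\eta^\theta.\tag{9}$$
Thus $R$ is an analytic family of bounded operators on $C^\theta(\mathbb T)$, and it is also bounded on $C(\mathbb T)$.

Now take real parameters. The operator $R^k$ is a sum over inverse branches of length at least $k$, whose weights are products of the $w_n$. By (9),
$$|R^kg|_\theta\le d^{-k\theta}\|R^k1\|_\infty|g|_\theta+C_k\|g\|_\infty,$$
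where $|\cdot|_\theta$ is the Hölder seminorm at distances at most $\delta/2$. The embedding $C^\theta\subset C(\mathbb T)$ is compact. By Hennion's theorem [He], the essential spectral radius on $C^\theta$ is at most $d^{-\theta}\lambda$, where $\lambda=\lim_k\|R^k1\|_\infty^{1/k}$.

*Step 3: the leading eigenvalue.* Define $U_n$ like $R_n$, with $u_n$ in place of $r_n$. By (6), for $g\ge0$,
$$\sum_{k\ge1}R^kg=\sum_{n\ge1}U_ng,\qquad U_ng\le\sum_{k=1}^nR^kg.\tag{10}$$
Lemma 2(b) now shows that $R$ is irreducible: if $g\geq0$ is continuous and nonzero, then $\sum_{k=1}^NR^kg>0$ everywhere for some $N$. In particular $R1>0$ and $\lambda>0$.

The Schauder–Tychonoff theorem gives a probability measure $\nu$ with $R^*\nu=\lambda'\nu$. We have $\lambda'\le\lambda$, and $\nu$ has full support by irreducibility. The spectral radius on $C^\theta$ is at least $\lambda$, so by Step 2 there is an eigenfunction $Rg=\zeta g$ with $|\zeta|\ge\lambda$. Integrating $R|g|\ge\lambda|g|$ against $\nu$ gives $\lambda'=\lambda$ and $R|g|=\lambda|g|$. By irreducibility, $H=|g|$ is strictly positive.

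If $g_1$ is another real eigenfunction for $\lambda$, then some $g_1-cH$ is nonnegative and has a zero. It must vanish identically. The equation $(R-\lambda)g_1=H$ is impossible, by integration against $\nu$. Hence $\lambda$ is an isolated, algebraically simple eigenvalue.

By analytic perturbation theory, $\lambda$ and $H$ can be taken analytic in $(t,s,p)$ near $(t_0,0,p_0)$. Also
$$\partial_p\lambda=-\sum_nn\,\nu(R_nH)/\nu(H)<0.$$

*Step 4: identification of the pressure.* Since $H>0$, the series $\sum_kR^k1(z)$ converges exactly when $\lambda<1$. Put $\Phi=t\varphi+sf$.

If $p>P(\Phi)$, then $U_n1\le e^{-np}Z_n^\delta(\Phi)$ is summable by Lemma 4. So $\lambda<1$ by (10).

If $p<P(\Phi)$, choose $\mu\in\mathcal M_0$ with $h(\mu)+\int\Phi\,d\mu>p$. Apply Lemma 3(a),(c) to $\Phi$ and $X=\operatorname{supp}\mu$. Each $y'$ arises from at most three points of $Y_n$, so
$$\sum_{m\le N}U_{n+m}1(z)\ge C^{-1}\sum_{y\in Y_n}e^{S_n\Phi(y)-np}\to\infty .$$
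Thus $\lambda\ge1$.

The function $P(t\varphi+sf)$ is convex and finite near $(t_0,0)$, hence continuous there. Therefore $\lambda(t,s,P(t\varphi+sf))=1$. By the implicit function theorem, $P(t\varphi+sf)$ is real analytic near $(t_0,0)$.

*Step 5: derivatives.* Set $p=P(t\varphi+sf)$ and $q(y,n)=w_n(y)H(y)/H(T^ny)$. For every $x$,
$$\sum_n\sum_{T^ny=x}q(y,n)=1.\tag{11}$$
At $(t,s)=(t_0,0)$ normalize $\nu(H)=1$. Choose $x$ with law $H\nu$ and then $(y,n)$ with probabilities $q$. Write $\mathbb E$ for the expectation. Both $y$ and $T^ny=x$ have law $H\nu$. By (8), $n$ and $S_n\varphi(y)$ have finite second moments.

Differentiate the uniformly convergent analytic series (11) and integrate in $x$. Terms of the form $g(y)-g(T^ny)$ have mean zero. With $v=\partial_t\log H$, we obtain at $(t_0,0)$
$$\partial_sP=\frac{\mathbb E\,S_nf(y)}{\mathbb E\,n},\qquad P'=\frac{\mathbb E\,S_n\varphi(y)}{\mathbb E\,n},\qquad P''=\frac{\mathbb E\big(S_n\varphi(y)-nP'+v(y)-v(T^ny)\big)^2}{\mathbb E\,n}.\tag{12}$$

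Suppose $P''(t_0)=0$. By continuity and full support, $S_n\varphi-nP'(t_0)=v\circ T^n-v$ wherever $r_n>0$. By (6), this also holds wherever $u_n>0$, in particular on $G_n^{\delta_0}$. By Lemma 3(a), $S_n\varphi-nP'(t_0)$ is then uniformly bounded on the support of each $\mu\in\mathcal M_0$. Hence $\alpha_-=\alpha_+$.

*Step 6: the equilibrium state.* Define a probability measure by $\int g\,d\mu_0=\mathbb E\,S_ng(y)/\mathbb E\,n$. It does not depend on $f$. It is invariant because $y$ and $T^ny$ have the same law, and it belongs to $\mathcal M_*$ by (2).

Let $\mu_k\in\mathcal M_*$ satisfy $h(\mu_k)+t_0\int\varphi\,d\mu_k\to P(t_0)$. By Lemma 5,
$$h(\mu_k)+\int(t\varphi+sf)\,d\mu_k\le P(t\varphi+sf).$$
Differentiability at $(t_0,0)$ and (12) force $\int\varphi\,d\mu_k\to\int\varphi\,d\mu_0$ and $\int f\,d\mu_k\to\int f\,d\mu_0$. As $f$ is arbitrary, $\mu_k\to\mu_0$ weakly. Entropy is upper semicontinuous, so $\mu_0$ is an equilibrium state. Taking a constant sequence proves uniqueness. ∎

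**Corollary 7.** *If $\gamma_\infty(\varphi)<\gamma(\varphi)<\infty$, then $t_+=\infty$.*

*Proof.* For $t>0$ we have $P(t)\ge t\gamma(\varphi)>\gamma_\infty(t\varphi)$. So $P$ is analytic on $(0,\infty)$. If $t_+<\infty$, analytic continuation gives $P(t)=t\gamma(\varphi)$ for all $t>0$, contradicting $t_+>0$. ∎

**End of the proof of Theorem A.** Proposition 6 applies at every $t_0\in(t_-,t_+)$. With Lemma 5 it gives parts 2 and 3.

For part 4, the infimum at $\alpha=P'(t)$ is attained at $t$, and $P'$ has an analytic inverse because $P''>0$. On each remaining interval the infimum is attained at $t_-$ or at $t_+$, so it is affine there.

For part 5, set $\varphi=-\infty$ on $\Sigma$. Then $\varphi$ is upper semicontinuous. Taking weak limits of empirical measures shows that $\limsup_k\frac1k\sup S_k\varphi\le\int\varphi\,d\mu$ for some invariant $\mu$. This integral is finite, so $\mu\in\mathcal M_*$. By Lemma 5,
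$$S_k\varphi\le k(\gamma(\varphi)+\varepsilon)+C_\varepsilon\quad\text{everywhere.}$$
Let $y\in B_n^{2\delta}$ with $2\delta\le d^{-K}$, and use the times of Lemma 1(a). Estimating the first term of each block separately gives
$$S_{\ell_i}\varphi(T^{n_i}y)\le\ell_i(\gamma(\varphi)+\varepsilon-a\log d)+C'_\varepsilon.$$
There are at most $n/K$ blocks. Letting $n\to\infty$, then $K\to\infty$ and $\varepsilon\to0$, we get $\gamma_\infty(\varphi)\le\gamma(\varphi)-a\log d$. Corollary 7 applies. ∎

## 5. Poles and large deviations

**Proof of Corollary B.** Both potentials satisfy (P), with $\Sigma=\{b\}$ or $\Sigma=\{0\}$. For large $n$ there is a point of period $n$ within $O(d^{-n})$ to the right of the pole whose orbit misses the pole. Its Birkhoff average tends to infinity. So $\alpha_+=\infty$ and $t_+=0$.

For $|x-b|^{-a}$, Theorem A(5) applied to $-\varphi$ gives $t_-=-\infty$.

For $1/x$, let $\mu_\varepsilon$ be the Bernoulli measure giving the digit $0$ probability $\varepsilon<1/4$. It belongs to $\mathcal M_*$, has entropy at least $\varepsilon\log(1/\varepsilon)$, and satisfies
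$$\int(\varphi-1)\,d\mu_\varepsilon\le2\int(1-x)\,d\mu_\varepsilon+\sum_{n\ge1}2^{n+1}\varepsilon^n=O(\varepsilon).$$
By Lemma 5, $P(t)>t\ge\gamma(t\varphi)$ for all $t<0$. Again $t_-=-\infty$.

It remains to find the range of $P'$. Since $P(t)-t\alpha_-$ is bounded for $t<0$, we have $P'(-\infty)=\alpha_-$. If $\bar\alpha<\infty$, Lemma 5 gives $P(t)\ge\log d+t\bar\alpha$, so $P'(0-)\le\bar\alpha$.

For Lipschitz $f\le\varphi$ and $t<0$, $P(t)$ is at most the classical pressure of $tf$, which is $\log d+t\int f\,dx+o(t)$. Thus $P'(0-)\ge\int f\,dx$. Taking the supremum over $f$ gives $P'(0-)=\bar\alpha$. Now apply Theorem A(4). ∎

**Proof of Theorem D.** *Part 1.* Both $\alpha_\pm$ are finite, so $P$ is analytic near $0$ with $P''>0$. By Lemma 1, fix $\delta$ with $\operatorname{Leb}(B_k^\delta)\le Cd^{-k/2}$. By Lemma 4, there is $A$ with $S_n|\varphi|\le An$ on $G_n^\delta$.

Let $\sigma_k(x)$ be the first $\delta$-good time that is at least $k$. If $\sigma_k(x)>k+j$, then $T^mx\in B_j^\delta$, where $m$ is the last good time before $k$, or $0$ if there is none. Hence
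$$\operatorname{Leb}\{\sigma_k>k+j\}\le Ckd^{-j/2}.$$
Since $S_k|\varphi|\le A\sigma_k$, for small $|t|$ we have $\int e^{2|t|S_k|\varphi|}dx\le Cke^{2|t|Ak}$. In particular $\varphi\in L^1(dx)$. By Cauchy–Schwarz and $P(0)=\log d$, for small $|t|$ and $k\ge1$,
$$\int_{B_k^\delta}e^{tS_k\varphi}dx\le C\sqrt k\,d^{-k/4}e^{|t|Ak}\le Ce^{k(P(t)-\log d)}.$$
Splitting at the last good time $m\le n$ and using Lemma 4 gives
$$\int e^{tS_n\varphi}dx\le\sum_{m=0}^nd^{-m}Z_m^\delta(t\varphi)\int_{B_{n-m}^\delta}e^{tS_{n-m}\varphi}dx\le C_\varepsilon\, ne^{n(P(t)-\log d+\varepsilon)}.$$
For a lower bound, take $\mu\in\mathcal M_0$ and integrate over the balls $B(y,\eta d^{-n})$, with $y\in Y_n$ as in Lemma 3(c) and $\eta$ small. We conclude that
$$\Lambda(t):=\lim_n\tfrac1n\log\int e^{tS_n\varphi}dx=P(t)-\log d\qquad\text{for small }|t|.$$
Jensen's inequality gives $\Lambda(t)\ge t\bar\alpha$, so $\Lambda'(0)=\bar\alpha$.

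We use the local Gärtner–Ellis theorem [PS]: if $\Lambda$ exists and is smooth and strictly convex near $0$, then for small $t>0$ the upper tail at $\alpha=\Lambda'(t)$ has logarithmic rate $\Lambda(t)-t\alpha$. The same holds for the lower tail with $t<0$. Theorem A(4) identifies this rate with the stated one.

*Part 2.* Given $\varepsilon\in(0,1)$, choose $\mu\in\mathcal M_0$ such that $A=\int\varphi\,d\mu$ satisfies $\varepsilon A+(1-\varepsilon)\bar\alpha>\alpha$. Let $m=\lfloor\varepsilon n\rfloor$, and take $y\in\operatorname{supp}\mu$ with $S_m\varphi(y)\ge Am$. For a fixed large $k$, we have $S_m\varphi\ge Am-C$ on the element $I\in\mathcal D_{m+k}$ containing $y$.

Conditionally on $x\in I$, the point $T^mx$ has density at most $d^k$. So $S_{n-m}\varphi(T^mx)/(n-m)\to\bar\alpha$ in conditional probability. Hence $\operatorname{Leb}\{S_n\varphi\ge n\alpha\}\ge\frac12d^{-\varepsilon n-k}$ for large $n$. Let $\varepsilon\to0$. ∎

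## 6. Almost every Thue–Morse potential has no phase transition

From now on $d=2$ and $\Sigma=\{b\}$, with $b\neq1/2$. Theorem A(5) gives $t_+=\infty$ for $\psi_b$.

By Lemma 5, $0=\int\psi_b\,dx\in[\alpha_-,\alpha_+]$. If $b\notin\{0,\pm1/6\}$, then $\psi_b(0)$ is finite and nonzero. For these three values of $b$, the sum $\psi_b(1/3)+\psi_b(2/3)=\log|1+2\cos2\pi b|$ is positive. Hence $\alpha_-<\alpha_+$, and the trichotomy in Theorem C follows from Theorem A.

It remains to prove the two statements about the size of the parameter sets. In this section and the next, put
$$\ell(u)=-\log|2\sin\pi u|,\qquad\varphi(x)=-\psi_b(x)=\ell(x-b),\qquad W_n(b)=\sum_{j=1}^n\varphi(T^jb).$$
We have $\ell\ge-\log2$ and $\log(1/|u|)-\log2\pi\le\ell(u)\le\log(1/|u|)$. Moreover,
$$|\ell(u)-\ell(u')|\le2|u-u'|/|u|\qquad\text{if }|u-u'|\le|u|/2.\tag{13}$$

**Lemma 8.** *For almost every $b$:*

*(i) there is $c>0$ with $|T^jb-b|\ge cj^{-2}$ for all $j\ge1$;*

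*(ii) $W_n(b)/n\to0$;*

*(iii) $\limsup_n W_n(b)/\log n=\infty$.*

*Proof.* Statement (i) follows from Borel–Cantelli, since $b\mapsto(2^j-1)b$ preserves Lebesgue measure. Statement (ii) is [FSS, Theorem 3.2].

For (iii), fix $b_0\ne1/2$. The function $f(x)=\ell(x-b_0)$ has mean zero and Fourier coefficients $\hat f(j)=e^{-2\pi ijb_0}/(2|j|)$ for $j\neq0$. Its iterates under the Perron–Frobenius operator therefore have summable $L^2$ norms. By Gordin's theorem [Go], $S_nf/\sqrt n$ converges in law to a centred Gaussian, which is degenerate only if $f=v\circ T-v$ with $v\in L^2$.

Such an identity implies $\sum_{k\ge0}\hat f(2^k)=0$. The modulus of the first term equals the sum of the moduli of the others. Vanishing would thus force $e^{-4\pi ib_0}=-e^{-2\pi ib_0}$, that is, $b_0=1/2$. So the Gaussian is nondegenerate.

Suppose that, for some $L$, the set $A=\{b:W_n(b)\le L\log n\text{ for all }n\ge2\}$ has positive measure. Take a density point $b_0\ne1/2$ of $A$. Let $I_k\in\mathcal D_k$ contain $b_0$, and put $n=k^4$. For $b$ uniform in $I_k$, the point $x=T^kb$ is uniform in $\mathbb T$.

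With probability at least $1-2n2^{-k/2}$, we have $|T^ix-b_0|\ge2^{-k/2}$ for all $i<n$. In that case (13) gives
$$W_{n+k-1}(b)\ge S_nf(x)-k\log2-2n2^{-k/2}.$$
The probability that $S_nf(x)\ge\sqrt n=k^2$ has a positive limit. So a fixed positive proportion of $I_k$ lies outside $A$ for large $k$, a contradiction. ∎

**Lemma 9.** *Conditions (i)–(iii) imply $\gamma_\infty(\varphi)\le\log2<\gamma(\varphi)<\infty$.*

*Proof.* *Lower bound.* Let $n=m+\lceil3\log_2m\rceil$, and choose $y=T^ny$ with $|y-b|\le2^{-n}$. Its orbit misses $b$, since $b$ is not periodic. By (i) and (13), $\sum_{j=1}^m\varphi(T^jy)=W_m(b)+O(1)$. Hence
$$S_n\varphi(y)\ge n\log2+W_m(b)-O(\log m).$$
By (iii) this exceeds $n\log2$ for some $m$. So $\gamma(\varphi)>\log2$.

*Upper bounds.* Define the depth $D(x)=\lfloor\log_2(1/|x-b|)\rfloor$, and put $p(D)=D-\lceil\sqrt D\rceil$. Fix $\varepsilon>0$. If $D=D(x)$ is large and $p=p(D)$, then (i) gives
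$$|T^jx-T^jb|\le2^{j-p}2^{-\sqrt D}\le2^{j-p}|T^jb-b|\qquad(1\le j<p).$$
Using (i), (ii) and (13), choose $D_0$ such that $D\ge D_0$ implies $p\ge D/2$ and
$$D(T^jx)\le\sqrt D\qquad(1\le j<p),\tag{14}$$
$$S_p\varphi(x)\le(D+1)\log2+W_{p-1}(b)+2\le p(\log2+\varepsilon).\tag{15}$$

Cut the orbit of $y\in G_n^\delta$ into pieces, starting at time $0$. At a point of depth less than $D_0$, take one *free step*. At a point of depth $D\ge D_0$, take a *bound period* of $p(D)$ steps. Stop on reaching or passing time $n$.

Since $n$ is good, the overshoot is at most $\log_2(1/\delta)$. Let $F$ be the number of free steps. By (15) and $\varphi\ge-\log2$,
$$S_n\varphi(y)\le n(\log2+\varepsilon)+D_0F+O_\delta(1).\tag{16}$$
Each $\mu\in\mathcal M_0$ is supported in $\bigcap_nG_n^\delta$ for some $\delta$. Since $F\le n$, we get $\gamma(\varphi)<\infty$.

Now suppose also that $y\in B_n^{2\delta}$, where $2\delta\le2^{-K}$ and $K\ge D_0$. Let $m\ge1$ be the time of a free step. It is not $2\delta$-good, so some $j<m$ has $D(T^jy)\ge m-j+K$. This $j$ lies in a bound period $[j',j'+p')$ with initial depth $D'$, and $j'+p'\le m$.

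If $j=j'$, then $D'\ge K$ and $m\le j'+D'$. If $j>j'$, then (14) gives $D'\ge K$ and $m\le j+\sqrt{D'}$. In both cases, $m$ is among the first $\sqrt{D'}+2\le6p'/\sqrt K$ times after that bound period. Summing over bound periods gives
$$F\le6n/\sqrt K+O_\delta(1).$$
Insert this in (16). As $D_0$ does not depend on $K$, we obtain $\gamma_\infty(\varphi)\le\log2+\varepsilon$. ∎

Corollary 7, applied to $\varphi=-\psi_b$, now shows that $t_-=-\infty$ for $\psi_b$. So case (I) holds for almost every $b$.

## 7. Freezing on a set of full dimension

Let $b=1/2+\beta$ with $\beta>0$ small, and put
$$g_b(x)=\log\frac{|\cos\pi x|}{|\sin\pi(x-b)|},\qquad u(x)=\log|\sin\pi x|,\qquad V_n(b)=\sum_{j=1}^{n-1}g_b(T^jb).$$
We have $g_b-\varphi=\log|2\cos\pi x|$, which equals $u\circ T-u$ off $\{0,1/2\}$.

This function is bounded above. By Birkhoff's theorem and Poincaré recurrence, its integral is zero for every ergodic measure other than the point mass at $0$. For that point mass the integral is $\log2$. Hence
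$$\int\varphi\,d\mu\le\int g_b\,d\mu\qquad(\mu\in\mathcal M_0).\tag{17}$$

Fix $r\in(0,1/8]$. On the arc $|x-1/2|\ge r/2$, for small $\beta$, we have $g_b=-\log(\cos\pi\beta+\sin\pi\beta\,\tan\pi x)$. On this arc, with constants depending only on $r$,
$$g_b=-\pi\beta\tan\pi x+O(\beta^2),\qquad\partial_xg_b=O(\beta),\qquad\partial_\beta g_b=O(1).\tag{18}$$

**Lemma 10.** *Let $\beta$ be sufficiently small in terms of $r$. Suppose that*

*(F1) $|T^jb-1/2|\ge2r$ for all $j\ge1$;*

*(F2) for some $\kappa>0$, $\;|V_n(b)+\kappa\log n|\le1/10$ for all $n\ge1$.*

*Then $b$ is in case (II).*

*Proof.* Put $p(x)=1$ if $|x-b|\ge r$. If $0<|x-b|<r$, define $p=p(x)\geq1$ by $r\le2^p|x-b|<2r$. We claim that
$$2^{-p}\exp S_pg_b(x)\le\tfrac23\,p^{-\kappa}.\tag{19}$$
In the first case this follows from $g_b(x)=O(\beta)$.

In the second case, $|T^jx-T^jb|=2^j|x-b|<r$ for $1\le j<p$. By (F1) and (18),
$$\sum_{j=1}^{p-1}g_b(T^jx)=V_p(b)+O(\beta).$$
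Also
$$e^{g_b(x)}\le1+\frac{\pi\beta}{2|x-b|}\le2^p\Big(\frac12+\frac{2\beta}r\Big).$$
Now (19) follows from (F2), because $e^{1/10}/2<2/3$.

Choose $s>0$ so large that $3(2/3)^s\sum_{p\ge1}p^{-\kappa s}\le1$. Let $\mu\in\mathcal M_0$ have support $X$, and put
$$a_n=\sum_{I\in\mathcal D_n}\sup_{I\cap X}\big(2^{-n}e^{S_ng_b}\big)^s.$$
On $X$, the function $g_b$ is bounded above, and $p(x)$ is bounded by some $p_*$. Each set $\{p(x)=p\}$ meets at most three elements of $\mathcal D_p$. By (19), for $n\geq p_*$,
$$a_n\le\sum_{p\le p_*}3(2/3)^sp^{-\kappa s}a_{n-p}.$$
Thus $(a_n)$ is bounded. Inequality (3) for $sg_b$, together with (17), gives $h(\mu)+s\int\varphi\,d\mu\le s\log2$. Hence $P(s\varphi)\le s\log2$.

By (F1), $b$ is neither periodic nor a dyadic rational. Since $u\le0$,
$$W_{n-1}(b)=V_n(b)+u(Tb)-u(T^nb)\ge-O(\log n).$$
Take $y=T^ny$ with $|y-b|\le2^{-n}$. By (F1) and (13), $S_n\varphi(y)\ge n\log2+W_{n-k}(b)-O(1)$ for a fixed $k$. Therefore $\gamma(\varphi)\ge\log2$.

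It follows that $P(s\varphi)=s\gamma(\varphi)<\infty$. By Theorem A(1), $-s\le t_-<0$ for $\psi_b$. ∎

We now construct many parameters satisfying (F1) and (F2). We choose their binary digits in blocks that steer $V_n$ towards $-\kappa\log n$.

**The blocks.** Let $L$ be a large multiple of $6$, and put $r=2^{-L-3}$. Let $\Omega$ be the set of points whose binary expansion has no run of equal digits longer than $L$. It is invariant and has distance at least $2r$ from $1/2$.

Let $\mathcal U$ be the set of the $2^{L-1}$ words of length $L$ whose first two digits differ. Infinite concatenations of these words code points of $\Omega$.

The function $\tau(x)=\tan\pi x$ is odd and is Lipschitz on $\Omega$. So $S_n\tau$ varies by at most a constant $C_L$ among points of $\Omega$ with the same first $n$ digits. Complementing all digits changes its sign. Hence, for at least half of the words $w\in\mathcal U^k$, we have $S_{kL}\tau\ge-C_L$ at every point of $\Omega$ beginning with $w$.

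The sum of $\tau$ over the orbit of $0.\overline{011}=3/7$ is $\sqrt7>0$. Append $(011)^{k_0L/3}$ to each of these words $w$, where $k_0$ is large and depends only on $L$. We get a family $\mathcal W_+$ of at least $2^{(L-1)k-1}$ words of length $N=(k+k_0)L$, such that $S_N\tau\ge1$ at every point of $\Omega$ beginning with one of them. For the family $\mathcal W_-$ of complemented words, $S_N\tau\le-1$.

**The parameters.** Fix $L$ and $k$. Implied constants below may depend on them, but not on $M$ or $i$. Take $M$ large, and put $\kappa=2^{-M}$ and $n_i=M+iN$. Consider all numbers
$$b=0.1\,0^{M-1}w_1w_2\cdots$$
obtained by the following rule. Given $w_1,\dots,w_i$, let $b_i=0.1\,0^{M-1}w_1\cdots w_i\overline{01}$. Choose $w_{i+1}$ freely in $\mathcal W_+$ if $V_{n_i}(b_i)+\kappa\log n_i\ge0$, and freely in $\mathcal W_-$ otherwise.

All these points $b$ and $b_i$ satisfy (F1), and have $2^{-M-2}\le\beta\le2^{-M}$. Since $|b-b_i|\le2^{-n_i}$, (18) gives
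$$|V_{n_i}(b)-V_{n_i}(b_i)|=O(n_i2^{-n_i}+2^{-M})=O(M2^{-M}).\tag{20}$$
Put $e_i=V_{n_i}(b)+\kappa\log n_i$. Then $e_0=O(M2^{-M})$, and (18) gives
$$e_{i+1}-e_i=-\pi\beta\,S_N\tau(T^{n_i}b)+O(\beta/M).$$
This increment is $O(2^{-M})$. For large $M$ it is negative when $w_{i+1}\in\mathcal W_+$ and positive when $w_{i+1}\in\mathcal W_-$.

Whenever $|e_i|$ exceeds the error in (20), the increment therefore has the sign opposite to that of $e_i$. By induction, $e_i=O(M2^{-M})$ uniformly in $i$. By (18), the same bound holds for $V_n(b)+\kappa\log n$ for every $n\ge1$. So (F2) holds for large $M$, and Lemma 10 puts all these $b$ in case (II).

**The dimension.** At each stage there are exactly $|\mathcal W_+|$ choices for the next $N$ digits. By the mass distribution principle, the constructed set has dimension at least
$$\frac{\log_2|\mathcal W_+|}N\ge\frac{(L-1)k-1}{(k+k_0)L}.$$
Letting $k\to\infty$ and then $L\to\infty$ shows that the set of parameters in case (II) has Hausdorff dimension $1$. This completes the proof of Theorem C. ∎
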